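\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\st}{\mathit{st}}
\newcommand{\Nb}{\mathsf{N}}
\newcommand{\El}{\mathsf{E}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\ext}[1]{[\![#1]\!]}
\newcommand{\prune}{{\upharpoonright}}
\newcommand{\some}{\langle\exists\rangle}
\newcommand{\lra}{\leftrightarrow}

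\title{Neighbourhood Structures:\\ Bisimilarity and Monadic Second-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classical modal logic is the logic of arbitrary neighbourhood models. Hansen,
Kupke and Pacuit characterised it as the fragment of a two-sorted first-order
language that is invariant under behavioural equivalence. We show that the
characterisation remains true when first-order logic is replaced by monadic
second-order logic, both over all models and over finite models. Thus, in
contrast with Kripke models and monotonic models, quantification over sets of
states defines no new invariant property. Invariance under surjective bounded
morphisms adds exactly the global modality. The modal depth needed for formulas
of quantifier rank $q$ is a tower of exponentials, whose height we determine up
to an additive constant. For classes given by any selection of the axioms
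M, C, N, T, D and P, the characterisation holds precisely when the monotonicity
axiom M is not selected. It fails as soon as one quantifier over sets of
neighbourhoods, or over binary relations, is allowed.
\end{abstract}

\section{Introduction}

A neighbourhood model equips each state with an arbitrary collection of sets of
states, and $\Box\varphi$ holds at a state when the truth set of $\varphi$
belongs to its collection. The resulting logic, classical modal logic
\cite{Chellas}, does not even assume that $\Box$ is monotonic. Hansen, Kupke and
Pacuit \cite{HKP} studied these models as coalgebras and compared three notions
of equivalence between them: bisimilarity, precocongruences and behavioural
equivalence. Their characterisation theorem \cite[Theorem~5.5]{HKP} says that a
formula of a two-sorted first-order language $\mathcal L_1$, which speaks about
states and neighbourhoods, is invariant under any one of the three if and only
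if it is equivalent to a modal formula.

Over Kripke models, the corresponding theorem of Van Benthem \cite{Benthem} has
been extended in two directions. Rosen \cite{Rosen} proved it over finite models,
and Otto \cite{Otto} obtained versions with the global modality. Janin and
Walukiewicz \cite{JW} passed to monadic second-order logic ($\MSO$), whose
invariant fragment turns out to be the modal $\mu$-calculus. That this also holds
over finite models was shown much later by Colcombet, Doumane and Kuperberg
\cite{CDK}.

For neighbourhood models, the first direction is covered by the coalgebraic Van
Benthem--Rosen theorems of Schr\"oder and Pattinson \cite{SP} and of Schr\"oder,
Pattinson and Litak \cite{SPL}, which concern first-order languages. The second
direction was taken up by Enqvist, Seifan and Venema \cite{ESV15,ESV17}. They
defined $\MSO$ for coalgebras, asked for which functors the Janin--Walukiewicz
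theorem holds, and proved it for \emph{monotonic} neighbourhood models. Their
automata-theoretic method is developed for monotone modalities. To our knowledge,
the invariant fragment of $\MSO$ over arbitrary neighbourhood models has not been
determined.

We show that this fragment is just classical modal logic. The compactness
argument of \cite{HKP} is not available for $\MSO$, and we use a different idea.
Take two copies of a model, choose a state $a$ in the first and a state $b$ in
the second, and delete every neighbourhood which separates the two chosen states.
The result folds onto the original model with the neighbourhoods separating $a$
and $b$ deleted. If $a=b$, then nothing has been lost. But an $\MSO$-formula
cannot distinguish this situation from one where $a$ and $b$ merely have the same
$\MSO$-type. An invariant formula therefore ignores neighbourhoods that separate
states of the same type, and only boundedly many sets remain for it to inspect.

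The paper has four main results:
(1) a characterisation of classical modal logic as the invariant fragment of
$\MSO$, over all models, over finite models, and over several further classes,
together with a version for the global modality (Theorem~\ref{thm:char});
(2) a logic-free criterion for modal definability, which also applies to $\MSO$
with modular counting, finiteness and an invariant order
(Corollaries~\ref{cor:nerode} and~\ref{cor:ext});
(3) a lower bound on modal depth that matches the upper bound in (1) up to an
additive constant in the height of the tower (Theorem~\ref{thm:lower}); and
(4) counterexamples showing that monotonicity, quantification over sets of
neighbourhoods and quantification over binary relations each destroy the
characterisation (Proposition~\ref{prop:limits}).
Since $\mathcal L_1$ is a fragment of $\MSO$, result (1) contains the theorem of
\cite{HKP} and its finite-model version.

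Section~\ref{sec:prelim} collects definitions and known facts.
Section~\ref{sec:index} introduces the index of a property and proves that
invariant properties of finite index are modal. In Section~\ref{sec:mt} we apply
this to $\MSO$ and prove (1)--(4). No knowledge of coalgebra or automata is
needed.

\section{Preliminaries and notation}\label{sec:prelim}

We follow the terminology of \cite{HKP}. Background on neighbourhood semantics
can be found in \cite{Chellas}, and on Ehrenfeucht--Fra\"iss\'e games in
\cite{Libkin}.

\subsection{Sets and relations}

A set $X\subseteq S$ \emph{separates} two elements of $S$ if it contains exactly
one of them. Given $R\subseteq S\times S$, we call $X$ \emph{$R$-coherent} if it
separates no pair in $R$. The $R$-coherent sets form a Boolean subalgebra
$\Coh(R)$ of $\Pow(S)$, and $\Coh(R\cup R')=\Coh(R)\cap\Coh(R')$. Iterated
exponentials are defined by $\exp_0(k)=k$ and $\exp_{j+1}(k)=2^{\exp_j(k)}$.

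\subsection{Classical modal logic and neighbourhood semantics}

Throughout, $\At$ is a finite set of $m$ atomic propositions. \emph{Modal
formulas} are built from $\bot$ and the members of $\At$ using $\neg$, $\wedge$
and $\Box$. The \emph{depth} of a formula is the maximal nesting of $\Box$ in it.
We write $\pm\varphi$ for a choice of $\varphi$ or $\neg\varphi$.

\begin{defi}
A \emph{(neighbourhood) model} is a triple $\M=\tup{S,\nu,V}$ where $S$ is a
non-empty set, $\nu\colon S\to\Pow(\Pow(S))$ and $V\colon\At\to\Pow(S)$. Atoms
and Boolean connectives are interpreted as usual, and
\[
\M,s\models\Box\varphi\quad\text{iff}\quad\ext{\varphi}\in\nu(s),
\qquad\text{where }\ext{\varphi}=\{t\in S\mid\M,t\models\varphi\}.
\]
\end{defi}

We write $s\equiv_n t$ if $s$ and $t$ satisfy the same modal formulas of depth at
most $n$. There are only finitely many such formulas up to logical equivalence.
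Hence the $\equiv_n$-coherent subsets of a model are exactly the truth sets of
these formulas.

A \emph{global formula} is a Boolean combination of modal formulas and
expressions $\some\varphi$ with $\varphi$ modal, where $\some\varphi$ holds iff
$\ext{\varphi}\neq\emptyset$. Its depth counts only $\Box$.

We shall consider the following conditions on a model, each required for all
$s\in S$ and $X,Y\subseteq S$:
\[
\begin{array}{ll@{\qquad}ll}
\text{(M)}& X\in\nu(s),\ X\subseteq Y\ \Rightarrow\ Y\in\nu(s), &
\text{(T)}& X\in\nu(s)\ \Rightarrow\ s\in X,\\
\text{(C)}& X,Y\in\nu(s)\ \Rightarrow\ X\cap Y\in\nu(s), &
\text{(D)}& X\in\nu(s)\ \Rightarrow\ S\setminus X\notin\nu(s),\\
\text{(N)}& S\in\nu(s), &
\text{(P)}& \emptyset\notin\nu(s).
\end{array}
\]
Models satisfying (M) are called \emph{monotonic}.

\begin{exa}\label{ex:chain}
Let $p\in\At$ and $d\geq 0$. The model $\mathcal C_d$ has states
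$0,1,\dots,d+1$ and $*$. For $j\leq d$, the neighbourhoods of $j$ are the
supersets of $\{j,j+1\}$. Those of $d+1$ and of $*$ are the supersets of
$\{d+1\}$ and of $\{*\}$, respectively. The atom $p$ is true everywhere except at
$d+1$, and all other atoms are false everywhere. This model comes from a
reflexive Kripke model and satisfies all six conditions above. By induction on
$i\leq d+1$, we have $\ext{\Box^ip}=\{*\}\cup\{j\mid j\leq d-i\}$, and all states
in this set are $\equiv_i$-equivalent. In particular, $0\equiv_d *$, whereas
$\Box^{d+1}p$ is true at $*$ and false at $0$.
\end{exa}

\subsection{Equivalence notions}

A function $f\colon S\to S'$ is a \emph{bounded morphism} from
$\M=\tup{S,\nu,V}$ to $\M'=\tup{S',\nu',V'}$ if for all $s\in S$, the states $s$
and $f(s)$ satisfy the same atoms, and
\[
f^{-1}[X]\in\nu(s)\quad\text{iff}\quad X\in\nu'(f(s))
\qquad\text{for all }X\subseteq S'.
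\]
Two states, possibly in different models, are \emph{behaviourally equivalent} if
bounded morphisms into some common model send them to the same state. A relation
$R\subseteq S\times S'$ is a \emph{bisimulation} if it carries a model for which
both projections are bounded morphisms. It is a \emph{precocongruence} if for all
$\tup{s,s'}\in R$, the states $s$ and $s'$ satisfy the same atoms, and
$X\in\nu(s)\Leftrightarrow X'\in\nu'(s')$ whenever $R[X]\subseteq X'$ and
$R^{-1}[X']\subseteq X$. A \emph{congruence} is the kernel of a bounded morphism.
We need the following known facts \cite[Sections 2 and 3]{HKP}, \cite{Rutten}.

\begin{lem}\label{lem:known}\leavevmode
\begin{enumerate}[(1)]
\item If $f$ is a bounded morphism, then $s$ and $f(s)$ satisfy the same modal
formulas, and the graph of $f$ is a bisimulation.
\item Every bisimulation is a precocongruence, and states related by a
precocongruence are behaviourally equivalent. Behavioural equivalence is
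transitive.
\item An equivalence relation $R$ on a model is a congruence iff related states
satisfy the same atoms and have the same $R$-coherent neighbourhoods.
\end{enumerate}
\end{lem}

By (1), surjective bounded morphisms also preserve the truth values of global
formulas.

\subsection{Basic constructions}

The \emph{disjoint union} $\M_0+\M_1$ has as states the pairs $\tup{s,i}$ with
$s$ a state of $\M_i$. For a set $X$ of such pairs, let
$X^i=\{s\mid\tup{s,i}\in X\}$. The state $\tup{s,i}$ satisfies the same atoms as
$s$, and has $X$ as a neighbourhood iff $X^i\in\nu_i(s)$. Both inclusions are
bounded morphisms.

We shall also \emph{adjoin new states} to a model $\tup{S,\nu,V}$. By this we
mean that an old state $s$ keeps its atoms, and that a subset $X$ of the enlarged
model is a neighbourhood of $s$ iff $X\cap S\in\nu(s)$. The inclusion of the old
model is then a bounded morphism, however the atoms and neighbourhoods of the new
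states are chosen.

\begin{lem}\label{lem:free}
Suppose that $\varphi_1,\dots,\varphi_k$ have pairwise distinct truth sets in some
finite model. Then every formula
$\lambda\wedge\pm\Box\varphi_1\wedge\dots\wedge\pm\Box\varphi_k$, where $\lambda$
is a consistent conjunction of literals, is satisfiable in a finite model.
\end{lem}

\begin{proof}
Let $S$ be the state set of the given model. Adjoin a state satisfying $\lambda$.
Let its neighbourhoods be the sets $X$ such that $X\cap S$ is the old truth set of
some $\varphi_j$ for which the conjunct $\Box\varphi_j$ is unnegated.
\end{proof}

\section{Invariant properties of finite index}\label{sec:index}

This section makes no reference to second-order logic. We first describe two
operations on models, then use them to measure how many kinds of state a property
can tell apart, and finally show that a finite bound on this number forces an
invariant property to be modal.

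\subsection{Pruning and doubling}

\begin{defi}
Let $\M=\tup{S,\nu,V}$ be a model and $R\subseteq S\times S$. The \emph{pruning}
$\M\prune R$ is the model $\tup{S,\nu_R,V}$ where $\nu_R(s)=\nu(s)\cap\Coh(R)$. A
class of models is \emph{admissible} if it is closed under prunings, binary
disjoint unions and images under surjective bounded morphisms.
\end{defi}

\begin{lem}\label{lem:admissible}
For every set $\Lambda$ of conditions among (C), (N), (T), (D) and (P), the class
of models satisfying $\Lambda$ is admissible, and so is the class of its finite
members. In particular, all models and all finite models form admissible classes.
\end{lem}

\begin{proof}
The three operations preserve finiteness. Conditions (T), (D) and (P) are
inherited by subcollections of $\nu(s)$, and (C) and (N) survive pruning because
$\Coh(R)$ is a Boolean subalgebra. Every state of a disjoint union or of an image
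has the form $f(s)$ for a bounded morphism $f$ from one of the given models, and
its neighbourhoods are the sets $X$ with $f^{-1}[X]\in\nu(s)$. All five
conditions pass from $s$ to $f(s)$, since $f^{-1}[-]$ is a Boolean homomorphism
and $s\in f^{-1}[X]$ iff $f(s)\in X$.
\end{proof}

\begin{defi}\label{def:double}
Let $\M=\tup{S,\nu,V}$, let $a,b\in S$ and $R\subseteq S\times S$. The
\emph{double} $\M[a,b,R]$ is the pruning of $\M+\M$ by the relation which links
$\tup{a,0}$ to $\tup{b,1}$, and $\tup{x,1}$ to $\tup{y,1}$ for all
$\tup{x,y}\in R$. Thus $X$ is a neighbourhood of $\tup{s,i}$ in $\M[a,b,R]$ iff
\begin{equation}\label{eq:double}
X^i\in\nu(s),\qquad (a\in X^0\Leftrightarrow b\in X^1),\qquad\text{and}\qquad
X^1\in\Coh(R).
\end{equation}
\end{defi}

Admissible classes are clearly closed under taking doubles.

\begin{lem}\label{lem:fold}
The map $\tup{s,i}\mapsto s$ is a surjective bounded morphism from $\M[a,b,R]$ to
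$\M\prune(R\cup\{\tup{a,b}\})$.
\end{lem}

\begin{proof}
The preimage $X$ of a set $Y\subseteq S$ satisfies $X^0=X^1=Y$. For this $X$,
condition \eqref{eq:double} says that $Y\in\nu(s)$ and that $Y$ is
$(R\cup\{\tup{a,b}\})$-coherent. Atoms are obviously preserved.
\end{proof}

\subsection{The index of a property}

For the rest of this section, $\K$ is an admissible class. A \emph{property}
$\Q$ over $\K$ is a class of pairs $\tup{\M,s}$ with $\M\in\K$ and $s$ a state of
$\M$. We write $\M,s\models\Q$ for membership. We call $\Q$ \emph{invariant} if
$\M,s\models\Q\Leftrightarrow\M',f(s)\models\Q$ for all bounded morphisms
$f\colon\M\to\M'$ between members of $\K$. We call it \emph{globally invariant} if
this holds for all surjective such $f$.

\begin{defi}\label{def:index}
Let $\Q$ be a property over $\K$ and $\M=\tup{S,\nu,V}\in\K$. For $a,b\in S$ we
write $a\approx b$ if for all $c,s\in S$ and all $R\subseteq S\times S$,
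\[
\M[a,c,R],\tup{s,1}\models\Q\quad\text{iff}\quad\M[b,c,R],\tup{s,1}\models\Q.
\]
The property $\Q$ has \emph{index at most $n$} if for every $\M\in\K$ the
equivalence relation $\approx$ has at most $n$ classes. It has \emph{finite
index} if this holds for some natural number $n\geq1$.
\end{defi}

\begin{rem}
The definition is in the spirit of the Myhill--Nerode theorem: the index counts
the distinct rows of a matrix obtained by gluing two structures together.
Matrices of this kind are an established tool for proving undefinability in
$\MSO$; see Kotek and Makowsky \cite{KM}.
\end{rem}

The next lemma explains why doubles are useful.

\begin{lem}\label{lem:merge}
Let $\Q$ be globally invariant, let $\M=\tup{S,\nu,V}\in\K$, and let $F$ be a
finite set of pairs $\tup{a,b}$ with $a\approx b$ in $\M$. Then for all
$R\subseteq S\times S$ and $s\in S$,
\[
\M\prune R,\,s\models\Q\quad\text{iff}\quad\M\prune(R\cup F),\,s\models\Q.
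\]
\end{lem}

\begin{proof}
Since $R$ is arbitrary, it suffices by induction to treat $F=\{\tup{a,b}\}$.
Adding the pair $\tup{b,b}$ to $R$ does not change $\Coh(R)$, so
\[
\begin{array}{rcl@{\qquad}l}
\M\prune R,\,s\models\Q
&\text{iff}&\M[b,b,R],\tup{s,1}\models\Q &\text{(Lemma~\ref{lem:fold})}\\
&\text{iff}&\M[a,b,R],\tup{s,1}\models\Q &(a\approx b)\\
&\text{iff}&\M\prune(R\cup\{\tup{a,b}\}),\,s\models\Q
&\text{(Lemma~\ref{lem:fold}).}
\end{array}
\]
This proves the lemma.
\end{proof}

\subsection{Modal definability}

Lemma~\ref{lem:merge} suggests that only the $\approx$-coherent sets matter.
There are boundedly many of them, but they need not be definable by modal
formulas. We deal with this by collecting those which can be reached from the
atoms by applying $\Box$ only to sets already collected, and then forming a
quotient that resembles a filtration.

For a finite set $\Gamma$ of modal formulas, a \emph{$\Gamma$-formula} is a
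Boolean combination of $\bot$, atoms and formulas $\Box\gamma$ with
$\gamma\in\Gamma$. Let $E_\Gamma$ relate two states of a model if they satisfy the
same $\Gamma$-formulas. This equivalence relation has finitely many classes, and
$\Coh(E_\Gamma)$ consists of the truth sets of the $\Gamma$-formulas.

\begin{prop}\label{prop:filtration}
Let $\Q$ be globally invariant and of index at most $n$, and let
$\M=\tup{S,\nu,V}\in\K$. There are a set $\Gamma$ of at most $2^n$ modal formulas
and a model $\F\in\K$ on $S/E_\Gamma$ such that:
\begin{enumerate}[(1)]
\item every member of $\Gamma$ is a $\Gamma$-formula of depth less than $n$;
\item if $R\subseteq S\times S$ and the truth sets in $\M$ of all members of
$\Gamma$ are $R$-coherent, then for all $s\in S$:
$\ \M\prune R,\,s\models\Q$ iff $\F,[s]\models\Q$.
\end{enumerate}
\end{prop}

\begin{proof}
All truth sets in this proof are taken in $\M$. Let $A=\Coh(\approx)$, a Boolean
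algebra with at most $2^n$ elements. We define finite sets of formulas
$\Gamma_0\subseteq\Gamma_1\subseteq\cdots$, and write
\[
B_i=\Coh(E_{\Gamma_i}),\qquad D_i=A\cap B_i.
\]
Put $\Gamma_0=\emptyset$. To obtain $\Gamma_{i+1}$ from $\Gamma_i$, add for each
set in $D_i$ which is not yet the truth set of a member of $\Gamma_i$ one
$\Gamma_i$-formula defining it. The $B_i$ and the $D_i$ form increasing chains. By
induction, $\Gamma_{i+1}$ contains exactly one formula for each set in $D_i$ and
no others, and its members have depth at most $i$.

Each $D_i$ is a subalgebra of $A$, so its size is one of $2,4,\dots,2^n$. Hence
$D_{k-1}=D_k$ for some $k$ with $1\leq k\leq n$. Put $\Gamma=\Gamma_k$, $B=B_k$
and $D=D_k$. Then (1) holds, $|\Gamma|\leq 2^n$, and
\[
\{\ext{\gamma}\mid\gamma\in\Gamma\}=D_{k-1}=D=A\cap B.
\]
Let $\varepsilon\colon S\to S/E_\Gamma$ be the quotient map. In $\F$, let $[s]$
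satisfy the same atoms as $s$, and let $Y$ be a neighbourhood of $[s]$ iff
$\varepsilon^{-1}[Y]\in\nu(s)\cap D$. This does not depend on the representative
$s$, because $E_\Gamma$-related states agree on $\Box\gamma$ for every
$\gamma\in\Gamma$.

Every $X\in B\setminus A$ separates some pair $\tup{a,b}$ with $a\approx b$.
Choose one such pair for each $X$, and let $F$ be the set of chosen pairs. It is
finite, since $B$ is. Now let $R$ be as in (2), that is, $D\subseteq\Coh(R)$. We
claim that
\begin{equation}\label{eq:trace}
B\cap\Coh(R\cup F)=D.
\end{equation}
Indeed, the sets in $D$ are $R$-coherent by assumption, and $F$-coherent because
they lie in $A$. The sets in $B\setminus D=B\setminus A$ are not $F$-coherent.

Every set $\varepsilon^{-1}[Y]$ lies in $B$. By \eqref{eq:trace}, it is therefore
a neighbourhood of $s$ in $\M\prune(R\cup F)$ iff it belongs to $\nu(s)\cap D$. So
$\varepsilon$ is a surjective bounded morphism from $\M\prune(R\cup F)$ to $\F$.
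Taking $R=\emptyset$ shows that $\F\in\K$, and (2) follows from
Lemma~\ref{lem:merge} and global invariance.
\end{proof}

\begin{thm}\label{thm:index}
Let $\K$ be admissible, and let $\Q$ be a property over $\K$ of index at most $n$.
\begin{enumerate}[(1)]
\item If $\Q$ is invariant, then it is defined over $\K$ by a modal formula of
depth at most $n$ with at most $2^n$ distinct subformulas of the form $\Box\psi$.
\item If $\Q$ is globally invariant, then it is defined over $\K$ by a global
formula of depth at most $n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\Phi$ be the set of modal formulas which obey the two bounds. For
$\M\in\K$, apply Proposition~\ref{prop:filtration} with $R=\emptyset$. It shows
that $\{s\mid\M,s\models\Q\}$ is $E_\Gamma$-coherent, and hence the truth set of a
$\Gamma$-formula. By item (1) of the proposition, this formula is in $\Phi$. So on
each single member of $\K$, some formula in $\Phi$ defines $\Q$.

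Suppose that no formula in $\Phi$ defines $\Q$ on all of $\K$. Up to logical
equivalence $\Phi$ is finite. For each of finitely many representatives, choose a
member of $\K$ on which it disagrees with $\Q$. The disjoint union of these models
is in $\K$. Both $\Q$ and modal formulas are invariant under the inclusions, so
every formula in $\Phi$ disagrees with $\Q$ on this union. This contradicts the
previous paragraph.

(2) For a state $s$ of $\M\in\K$, let $\tau(s)$ be the set of modal formulas of
depth at most $n$ that are true at $s$ in $\M$. Let $\Theta=\tau[S]$. We show that
whether $\M,s\models\Q$ depends only on the pair $\tup{\Theta,\tau(s)}$. This
suffices, since there are finitely many such pairs and each is described by a
global formula of depth at most $n$.

Let $R$ be the relation $\equiv_{n-1}$ on $\M$. Both $R$ and $\emptyset$ satisfy
the hypothesis of Proposition~\ref{prop:filtration}(2), so $\M,s\models\Q$ iff
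$\M\prune R,\,s\models\Q$. Define a model $\M_\Theta$ on the set $\Theta$ as
follows. An atom is true at $\theta\in\Theta$ iff it belongs to $\theta$, and the
neighbourhoods of $\theta$ are the sets
\[
Y_\psi=\{\theta'\in\Theta\mid\psi\in\theta'\}\qquad\text{with }\Box\psi\in\theta.
\]
This model depends only on $\Theta$. For $Y\subseteq\Theta$, the set
$\tau^{-1}[Y]$ is a neighbourhood of $s$ in $\M\prune R$ iff it is the truth set
in $\M$ of some $\psi$ of depth less than $n$ with $\M,s\models\Box\psi$. That
truth set is $\tau^{-1}[Y_\psi]$, and $\tau$ is onto $\Theta$. So the condition
says that $Y=Y_\psi$ for some $\Box\psi\in\tau(s)$. Hence
$\tau\colon\M\prune R\to\M_\Theta$ is a surjective bounded morphism. We conclude
that $\M_\Theta\in\K$, and that $\M,s\models\Q$ iff $\M_\Theta,\tau(s)\models\Q$.
\end{proof}

\section{Model-theoretic results}\label{sec:mt}

\subsection{The monadic second-order language}

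The language $\MSO$ has state variables $x,y,\dots$ and set variables
$X,Y,\dots$. Its formulas are given by
\[
\alpha::= x=y\ \mid\ \Pp_p x\ \mid\ Xx\ \mid\ x\Nb X\ \mid\ \neg\alpha\ \mid\
\alpha\wedge\alpha\ \mid\ \exists x\,\alpha\ \mid\ \exists X\alpha
\qquad(p\in\At).
\]
In a model $\tup{S,\nu,V}$, set variables range over \emph{all} subsets of $S$.
The formula $\Pp_px$ means $x\in V(p)$, the formula $Xx$ means $x\in X$, and
$x\Nb X$ means $X\in\nu(x)$. The \emph{rank} of a formula is the maximal nesting
of quantifiers of either kind. Up to notation, this is the coalgebraic $\MSO$ of
\cite{ESV17} for the modality $\Box$, with the restriction to monotone modalities
dropped, a possibility which is pointed out there.

The \emph{standard translation} sends $\bot$ to $\neg(x=x)$ and $p$ to $\Pp_px$,
commutes with the Boolean connectives, and is given on modal operators by
\[
\st_x(\Box\varphi)=\exists X\bigl(x\Nb X\wedge\forall y(Xy\lra\st_y(\varphi))\bigr).
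\]
It preserves truth and turns depth $d$ into rank $2d$. Global formulas are
translated by putting $\st_x(\some\varphi)=\exists y\,\st_y(\varphi)$.

\begin{rem}\label{rem:L1}
The first-order language $\mathcal L_1$ of \cite{HKP} has, in place of set
variables, variables $u,v,\dots$ that range over the members of
$\bigcup_{s\in S}\nu(s)$. Its atomic formulas are $x=y$, $u=v$, $\Pp_px$, $x\Nb u$
and $u\El x$, the last one meaning $x\in u$. It embeds into $\MSO$: replace $u$ by
a set variable $U$, restrict quantifiers over $U$ by $\exists x\,x\Nb U$, and
replace $u\El x$ by $Ux$ and $u=v$ by extensional equality.

In \cite{HKP} there are countably many atoms. Our finiteness assumption loses
nothing, since a formula mentions only finitely many atoms, and a model for these
can be expanded by making all others false everywhere.
\end{rem}

The basic way of using a set quantifier, namely to define a fixed point, does not
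respect bounded morphisms between arbitrary models.

\begin{exa}\label{ex:gfp}
Over monotonic models, the greatest fixed point of $X\mapsto p\wedge\Box X$ is
defined by
\[
\alpha_1(x)=\exists X\bigl(Xx\wedge\forall y(Xy\to\Pp_py\wedge y\Nb X)\bigr).
\]
Consider the model with two states $s,t$, both satisfying only $p$, and with
$\nu(s)=\nu(t)=\{\{s\}\}$. Here $\alpha_1$ holds at $s$. Identifying $s$ and $t$
gives a bounded morphism onto a one-state model without neighbourhoods, and there
$\alpha_1$ fails.
\end{exa}

\subsection{Characterisation theorem}

Let $\sim$ be a relation between pointed models. A formula $\alpha(x)$ is
\emph{invariant under $\sim$ over $\K$} if it has the same truth value at any two
$\sim$-related pointed models whose underlying models are in $\K$. Put
\[
n(q,m)=\exp_{q+1}\bigl((q+1)(q+m+1)+2\bigr).
\]
Since $(z+1)^2+2\leq 2^z$ for $z\geq6$, we have $n(q,m)\leq\exp_{q+2}(q+m)$
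whenever $q+m\geq6$.

\begin{thm}\label{thm:char}
Let $\K$ be an admissible class, for example the class of all neighbourhood
models or of all finite ones. Let $\alpha(x)$ be an $\MSO$-formula of rank at most
$q$. Over $\K$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\alpha(x)$ is equivalent to a modal formula;
\item $\alpha(x)$ is invariant under behavioural equivalence;
\item $\alpha(x)$ is invariant under precocongruences;
\item $\alpha(x)$ is invariant under bisimulations;
\item $\alpha(x)$ is invariant under bounded morphisms.
\end{enumerate}
The modal formula can be chosen to have depth at most $n(q,m)$ and at most
$2^{n(q,m)}$ distinct subformulas of the form $\Box\psi$.

Moreover, $\alpha(x)$ is invariant under surjective bounded morphisms over $\K$ if
and only if it is equivalent over $\K$ to a global formula, which can be chosen to
have depth at most $n(q,m)$.
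\end{thm}

In view of Theorem~\ref{thm:index}, what remains is to bound the index of an
$\MSO$-definable property. We use the composition method of Feferman and Vaught
\cite{FV} and Shelah \cite{Shelah}, in its game form.

Recall the $q$-round Ehrenfeucht--Fra\"iss\'e game on two pointed models. In each
round Spoiler picks a state or a set of states in one model, and Duplicator picks
an object of the same kind in the other. Duplicator wins if the two resulting
tuples, including the distinguished states, satisfy the same atomic formulas. We
write $\M,s\cong_q\M',s'$ if she has a winning strategy. This is an equivalence
relation, and it implies agreement on all formulas $\alpha(x)$ of rank at most
$q$.

\begin{lem}\label{lem:count}
The relation $\cong_q$ has at most $n(q,m)$ classes.
\end{lem}

\begin{proof}
Consider models with a tuple of $q+1-j$ objects of prescribed kinds, the first of
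which is a state, up to equivalence in the $j$-round game. Let $t_j$ be the largest
number of classes for any prescription of kinds. With $k$ state variables and $l$
set variables, where $k+l=q+1$, there are $k^2+mk+2kl\leq(q+1)(q+m+1)$ atomic
formulas. Thus $t_0\leq2^{(q+1)(q+m+1)}$. The class of a tuple for $j+1$ rounds is
determined by the set of $j$-round classes of its extensions by a state, together
with the corresponding set for extensions by a set. Hence $t_{j+1}\leq2^{2t_j}$,
and so $4t_{j+1}\leq2^{4t_j}$. It follows that $t_q\leq\exp_q(4t_0)\leq n(q,m)$.
\end{proof}

\begin{lem}\label{lem:comp}
If $\M,a\cong_q\M,b$, then $\M[a,c,R],\tup{s,1}\cong_q\M[b,c,R],\tup{s,1}$ for all
$c$, $s$ and $R$.
\end{lem}

\begin{proof}
Duplicator maintains an auxiliary play on $\M,a$ and $\M,b$, in which she follows
her winning strategy. She answers a state $\tup{u,1}$ with the same state. She
answers a state $\tup{u,0}$ with $\tup{v,0}$, where $v$ is her auxiliary reply to
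$u$. She answers a set $X$ with the set $Y$ such that $Y^1=X^1$ and $Y^0$ is her
auxiliary reply to $X^0$. The auxiliary play lasts at most $q$ rounds.

At the end, atomic formulas of the forms $x=y$, $\Pp_px$ and $Xx$ are clearly
preserved. For $x\Nb X$, let $X$ in $\M[a,c,R]$ correspond to $Y$ in $\M[b,c,R]$,
and let $\tup{u,i}$ correspond to $\tup{v,i}$. We compare the three clauses of
\eqref{eq:double}. We have $X^i\in\nu(u)$ iff $Y^i\in\nu(v)$: for $i=0$ because
the auxiliary play is won, and for $i=1$ because the objects are equal. The
auxiliary play also gives $a\in X^0$ iff $b\in Y^0$. Together with $X^1=Y^1$, this
shows that the second and third clauses hold for $X$ iff they hold for $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$
follow from Lemma~\ref{lem:known}, as does the invariance of global formulas under
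surjective bounded morphisms. Let $\Q$ be the property defined by $\alpha(x)$ over
$\K$. For $\M\in\K$, Lemma~\ref{lem:comp} shows that $\M,a\cong_q\M,b$ implies
$a\approx b$. By Lemma~\ref{lem:count}, $\Q$ has index at most $n(q,m)$. Now
Theorem~\ref{thm:index} gives $(5)\Rightarrow(1)$, the statement about global
formulas, and the bounds.
\end{proof}

The proof shows that finite index is the exact condition for modal definability.

\begin{cor}\label{cor:nerode}
A property over an admissible class is definable by a modal formula iff it is
invariant and has finite index. It is definable by a global formula iff it is
globally invariant and has finite index.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{thm:index}. For the other, modal and global formulas
translate into $\MSO$, so they have finite index by Lemmas~\ref{lem:count}
and~\ref{lem:comp}.
\end{proof}

\begin{cor}\label{cor:ext}
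Extend $\MSO$ by atomic formulas $x<y$, ``$X$ is finite'' and ``$X$ is finite and
$|X|\equiv i\pmod k$''. Let $\alpha(x)$ be a formula of the extended language whose
truth value on members of the admissible class $\K$ does not depend on the linear
order interpreting $<$. Then the equivalences of Theorem~\ref{thm:char} hold for
$\alpha(x)$.
\end{cor}

\begin{proof}
Add to the winning condition of the game the order, finiteness, and all residues
for the finitely many moduli occurring in $\alpha$. The number of classes is still
finite, with a bound depending only on $\alpha$ and $m$. Given $\M\in\K$, fix a
linear order on it, and order each double by placing copy $0$ before copy $1$. The
strategy of Lemma~\ref{lem:comp} preserves the new atomic formulas as well. So
$\alpha(x)$ has finite index, and Theorem~\ref{thm:index} applies.
\end{proof}

\subsection{A lower bound on modal depth}

The bound $\exp_{q+2}(q+m)$ came from counting all types, so one might expect it to
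be far too large. We show that it is close to the truth, already for three atoms.

\begin{thm}\label{thm:lower}
Let $q\geq11$ and $m\geq3$. There is an $\MSO$-formula $\alpha(x)$ of rank at most
$q$ which is invariant under behavioural equivalence over all models, but is not
equivalent, even over finite models, to any modal or global formula of depth less
than $\exp_{q-4}(q+m)$.
\end{thm}

The proof has two steps. We first construct a large family of mutually exclusive
modal formulas which have $\MSO$-definitions of small rank. We then run a long
chain of boxes through this family. As its members are exclusive, one set variable
can hold all stages of the chain at once.

Fix distinct atoms $p,e,r$ and a number $h\geq1$. Let $\Pi_0$ consist of all
conjunctions
\[
e\ \wedge\bigwedge_{p'\in\At\setminus\{e,r\}}\pm p'\ \wedge\
\bigwedge_{j=1}^{h-1}\pm\Box^jp.
\]
For $0\leq i<h$, let $\Pi_{i+1}$ consist of all conjunctions
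$\neg e\wedge\bigwedge_{A\subseteq\Pi_i}\pm\Box\sigma_{i,A}$, where
\[
\sigma_{0,A}=\bigvee A,\qquad\qquad
\sigma_{i,A}=\bigvee A\ \vee\ (e\wedge\Box^ip)\quad\text{for }i\geq1.
\]
The extra disjunct allows the variable that names $\ext{\sigma_{i,A}}$ to store the
truth value of $\Box^ip$ at the $e$-states, for later use in defining the members
of $\Pi_0$.

\begin{lem}\label{lem:pools}
The set $\Pi_h$ has $\exp_{2h}(2^{m+h-3})$ members. They do not contain $r$, they
are mutually exclusive, and each is satisfiable in a finite model. Each
$\pi\in\Pi_h$ is equivalent to an $\MSO$-formula $\hat\pi(x)$ of rank at most $2h$.
\end{lem}

\begin{proof}
We have $|\Pi_0|=2^{m+h-3}$ and $|\Pi_{i+1}|=\exp_2(|\Pi_i|)$. Distinct members of
any $\Pi_i$ differ in a sign, and are therefore exclusive. The formulas
$p,\Box p,\dots,\Box^{h}p$ have distinct truth sets in the model $\mathcal C_h$ of
Example~\ref{ex:chain}. So by Lemma~\ref{lem:free}, the members of $\Pi_0$ are
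satisfiable in finite models. Suppose that the same holds for $\Pi_i$. Taking a
disjoint union, we find one finite model in which each member of $\Pi_i$ is true
somewhere. There the formulas $\sigma_{i,A}$ have distinct truth sets, since the
members of $\Pi_i$ are exclusive and, for $i\geq1$, imply $\neg e$. So
Lemma~\ref{lem:free} applies to $\Pi_{i+1}$.

For the last claim, take set variables $Y_1,\dots,Y_{h-1}$. Call a value of $Y_j$
\emph{correct} if $Y_j\cap\ext{e}=\ext{e\wedge\Box^jp}$. For $\pi\in\Pi_i$ we define
$\hat\pi(x)$ of rank at most $2i$. Its free set variables will be among the $Y_j$
with $j\geq i$, and it will define $\ext{\pi}$ whenever their values are correct.
For $i=h$ no such variables are left, which gives the claim.

In all cases, literals are translated in the standard way. For $\pi\in\Pi_0$,
replace $\Box^jp$ by $Y_jx$. This is sound because $\pi$ has the conjunct $e$. For
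$\pi\in\Pi_1$, replace $\Box\sigma_{0,A}$ by
\[
\exists X\Bigl(x\Nb X\wedge\forall y\bigl(Xy\lra\textstyle\bigvee_{\rho\in A}\hat\rho(y)\bigr)\Bigr).
\]
For $\pi\in\Pi_{i+1}$ with $i\geq1$, replace $\Box\sigma_{i,A}$ by
\[
\exists Y_i\Bigl(x\Nb Y_i\wedge\forall y\bigl(Y_iy\lra
\bigl(\textstyle\bigvee_{\rho\in A}\hat\rho(y)\vee(\Pp_ey\wedge\st_y(\Box^ip))\bigr)\bigr)\Bigr).
\]
This has rank at most $2i+2$. Assume that the $Y_j$ with $j>i$ are correct. Each
$\hat\rho(y)$ has the conjunct $\neg\Pp_ey$, so any $Y_i$ satisfying the universal
clause is correct. Then each $\hat\rho$ defines $\ext{\rho}$ by the induction
hypothesis, and hence $Y_i=\ext{\sigma_{i,A}}$. Conversely, $\ext{\sigma_{i,A}}$ is a
correct value for $Y_i$, and so it satisfies the universal clause. Thus the
displayed formula expresses $\Box\sigma_{i,A}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $h=\lfloor(q-3)/2\rfloor$, so that $h\geq4$ and $2h+3\leq q\leq2h+4$. Enumerate
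$\Pi_h$ as $\pi_0,\dots,\pi_t$. For $h\geq4$ and $m\geq3$ we have
$2^{m+h-3}>m+2h+4\geq q+m$. By Lemma~\ref{lem:pools}, therefore,
$t\geq\exp_{q-4}(q+m)$. Define
\[
\varphi_0=\pi_0\wedge r,\qquad\varphi_{j+1}=\pi_{j+1}\wedge\Box\varphi_j\quad(j<t).
\]
Let $\beta(Z)$ be the conjunction of $\forall y(\hat\pi_0(y)\to(Zy\lra\Pp_ry))$ and,
for all $j<t$, the formulas
\[
\exists X\Bigl(\forall y\bigl(Xy\lra(Zy\wedge\hat\pi_j(y))\bigr)\wedge
\forall y\bigl(\hat\pi_{j+1}(y)\to(Zy\lra y\Nb X)\bigr)\Bigr).
\]
By induction on $j$, any $Z$ satisfying $\beta$ has $Z\cap\ext{\pi_j}=\ext{\varphi_j}$.
Since the $\pi_j$ are exclusive, $\bigcup_j\ext{\varphi_j}$ does satisfy $\beta$.
Hence
\[
\alpha(x)=\exists Z\bigl(\beta(Z)\wedge Zx\wedge\hat\pi_t(x)\bigr)
\]
is equivalent to $\varphi_t$ over all models. In particular, it is invariant under
behavioural equivalence. Its rank is at most $2h+3\leq q$.

It remains to find a finite model with two states that are separated by $\varphi_t$
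but by no modal formula of depth less than $t$. As they lie in the same model, no
global formula of depth less than $t$ will separate them either.

By Lemma~\ref{lem:pools}, there is a finite model in which $r$ is false everywhere,
with states $w_0,\dots,w_t$ such that $w_j\models\pi_j$. Adjoin new states
$z_0,\dots,z_t$. Let $z_j$ satisfy the same atoms as $w_j$, except that $r$ is true
at $z_0$. In the enlarged model, give $z_0$ the same neighbourhoods as $w_0$. Let
the neighbourhood collections of $z_{j+1}$ and $w_{j+1}$ differ on exactly those
sets which separate $z_j$ and $w_j$. Then no formula $\Box\psi$ separates $z_0$ and
$w_0$, and
\begin{equation}\label{eq:sep}
\Box\psi\text{ separates }z_{j+1}\text{ and }w_{j+1}\quad\text{iff}\quad
\psi\text{ separates }z_j\text{ and }w_j.
\end{equation}
By \eqref{eq:sep} and induction on formulas, no formula without $r$ separates any of
the pairs $z_j,w_j$. So both $z_j$ and $w_j$ satisfy $\pi_j$. Two inductions on $j$,
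again using \eqref{eq:sep}, now show that $\varphi_j$ separates $z_j$ and $w_j$, and
that no modal formula of depth less than $j$ does. The pair $z_t,w_t$ is as
required.
\end{proof}

Over all models and over finite models, the worst-case modal depth of an invariant
formula of rank $q\geq11$ in $m\geq3$ atoms thus lies between $\exp_{q-4}(q+m)$ and
$\exp_{q+2}(q+m)$.

\subsection{Limits of the characterisation}

We finally consider three natural ways of strengthening Theorem~\ref{thm:char}, and
refute each of them. The first is to allow the condition (M); here we use the formula
$\alpha_1$ from Example~\ref{ex:gfp}. The second is to allow set variables for the
neighbourhood sort of $\mathcal L_1$. With one such variable $\mathcal U$, ranging
over subsets of $\bigcup_s\nu(s)$, we can write
\begin{align*}
\alpha_2(x)=\exists\,\mathcal U\Bigl(\ &\exists u\bigl(\mathcal Uu\wedge\forall y(u\El y\lra\Pp_py)\bigr)\ \wedge\\
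&\forall u\bigl(\mathcal Uu\to x\Nb u\wedge\exists v(\mathcal Uv\wedge\forall y(v\El y\lra y\Nb u))\bigr)\Bigr).
\end{align*}
The third is to allow a quantifier over binary relations on states. Let $\alpha_3(x)$
say that $p$ is the only atom true at $x$, and that there is a congruence $R$ such
that $x\Nb X\lra Xx$ for all $R$-coherent $X$. By Lemma~\ref{lem:known}(3), this can
be written as $\exists R$ followed by an $\MSO$-formula in $R$.

\begin{prop}\label{prop:limits}
Let $\Lambda$ be any set of conditions among (M), (C), (N), (T), (D) and (P), and let
$\K$ be the class of all models, or of all finite models, satisfying $\Lambda$. Then
$\alpha_2$ and $\alpha_3$ are invariant under behavioural equivalence over $\K$, and
so is $\alpha_1$ if $\Lambda$ contains (M). None of the three is equivalent over $\K$
to a modal or global formula.
\end{prop}

\begin{proof}
For $\alpha_1$, let $f$ be a bounded morphism from a monotonic model to an arbitrary
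model. If $X'$ witnesses $\alpha_1$ at $f(s)$, then $f^{-1}[X']$ witnesses it at $s$.
If $X$ witnesses it at $s$, then $f^{-1}[f[X]]\supseteq X$ is a neighbourhood of every
$y\in X$ by (M), and so $f[X]$ is a witness at $f(s)$. Invariance over monotonic models
follows.

The formula $\alpha_2$ holds at $s$ iff $s\models\Box^ip$ for all $i\geq1$. Indeed, any
witness $\mathcal U$ is contained in $\nu(s)$, and by induction it contains
$\ext{\Box^ip}$ for all $i\geq0$. Conversely, if all these truth sets are in $\nu(s)$,
then they form a witness. So $\alpha_2$ is invariant.

Let $\mathcal O$ be the model with one state $o$, at which only $p$ is true, and with
$\nu(o)=\{\{o\}\}$. We claim that $\alpha_3$ holds at $s$ in $\M$ iff $s$ is
behaviourally equivalent to $o$. Let $f\colon\M\to\M'$ be a bounded morphism with
kernel $R$. The $R$-coherent sets are the sets $f^{-1}[Y]$. So the conditions which
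$\alpha_3$ imposes on $s$ and $R$ say that only $p$ is true at $f(s)$, and that
$Y\in\nu'(f(s))\Leftrightarrow f(s)\in Y$ for all $Y$. This means precisely that
$o\mapsto f(s)$ is a bounded morphism. The claim follows, and $\alpha_3$ is invariant
by transitivity of behavioural equivalence.

Now take the model $\mathcal C_d\in\K$ of Example~\ref{ex:chain}. All three formulas are
true at $*$. The formula $\alpha_1$ is false at $0$, since a witness would have to
contain $0,1,\dots,d+1$. The other two are false at $0$ because $\Box^{d+1}p$ is. As
$0\equiv_d *$, no modal or global formula of depth at most $d$ is equivalent over $\K$ to
any of them, and $d$ was arbitrary.
\end{proof}

Together with Lemma~\ref{lem:admissible} and Theorem~\ref{thm:char}, this gives a
complete classification for the six conditions.

\begin{cor}
Let $m\geq1$, and let $\Lambda$ and $\K$ be as in Proposition~\ref{prop:limits}. Modal
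logic is the fragment of $\MSO$ that is invariant under behavioural equivalence over $\K$
if and only if $\Lambda$ does not contain (M).
\end{cor}

\section{Conclusion and related work}

We have extended the characterisation theorem of Hansen, Kupke and Pacuit from
first-order to monadic second-order logic, with one proof for all models and for finite
models. This settles the Janin--Walukiewicz problem for arbitrary neighbourhood models:
the invariant fragment is classical modal logic, and no fixed point operators are needed.
The translation is necessarily of non-elementary depth.

The closest earlier results are the first-order theorems of \cite{HKP,SP,SPL} and the
second-order theorem for monotonic models of \cite{ESV15,ESV17}. The coalgebraic predicate
logic used in \cite{SPL} is, over neighbourhood frames, a fragment of $\mathcal L_1$
\cite{LPSS}, and hence of our $\MSO$. The results of \cite{SP,SPL} apply to many other
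functors, about which we claim nothing. Composition arguments for bisimulation-invariant
$\MSO$ over classes of finite transition systems were used by Blumensath and Wolf
\cite{BW}. What is particular to our setting is that neighbourhoods can be deleted freely,
so that Lemmas~\ref{lem:fold} and~\ref{lem:merge} are available. Monotonic models are not
closed under pruning, which explains why their invariant fragment can be larger.

Some questions remain open. We have shown that $\MSO$ over both sorts of $\mathcal L_1$
has invariant formulas which are not modal, but we have not characterised its invariant
fragment. Our bound on the index does not cover quantifiers that compare the sizes of sets,
and we do not know whether Theorem~\ref{thm:char} extends to them. Finally, pruning need not
preserve axioms with nested modalities, such as $\Box p\to\Box\Box p$, so the corresponding
classes would require a different construction.

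\end{document}
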